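\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Partition identities and positive multisums for all standard modules of $A_{r-1}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
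\keywords{integer partitions, Rogers--Ramanujan type identities, fermionic character formulas, crystal bases, excited Young diagrams}

\begin{document}

\begin{abstract}
Dousse, Hardiman and Konan derived partition identities with absolute values in their difference conditions from the crystals of $A_1^{(1)}$. We refine these identities and extend them to $A_{r-1}^{(1)}$, for every rank, level and highest weight. The generating function, with colours recorded, is shown to be a manifestly positive multisum of Andrews--Gordon type whose linear terms are given by excited Young diagrams. This yields a sign-free fermionic formula for the non-specialised character of every standard module of $A_{r-1}^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An identity of Rogers--Ramanujan type ideally has three sides: a set of partitions with difference conditions, a multisum with visibly positive coefficients, and an infinite product. Affine Lie algebras have been a source of such identities since the work of Lepowsky and Wilson \cite{LW}, and Primc \cite{Pri} showed that difference conditions can be read off from perfect crystals. This paper supplies the multisum side for all standard modules in affine type $A$.

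We write $(a;q)_m=(1-a)(1-aq)\cdots(1-aq^{m-1})$ for $0\le m\le\infty$, and $(a_1,\dots,a_k;q)_m$ for the product of the $(a_i;q)_m$. Our starting point is the following result from \cite{DHK}.

\begin{theo}[Dousse--Hardiman--Konan]\label{th:DHK}
Let $0\le i\le n$. Consider finite sequences $(\pi_0,\dots,\pi_s)$ of non-negative integers, where $\pi_k$ has a colour $u_k\in\{0,\dots,n\}$, which end with exactly one copy of the part $0$ of colour $i$. Counted by the sum of their parts, those satisfying $\pi_k-\pi_{k+1}=|u_k-u_{k+1}|$ for all $k$ have generating function
$$\frac{(t^{i+1},t^{n-i+1},t^{n+2};t^{n+2})_\infty}{(t;t^2)_\infty(t;t)_\infty}.$$
For those satisfying $\pi_k-\pi_{k+1}\ge|u_k-u_{k+1}|$, this product is divided by $(t;t)_\infty$.
\end{theo}

The passage from difference conditions to a product is understood in every rank. Crystal paths of $A_{r-1}^{(1)}$ correspond to tight cylindric partitions with $r$ rows \cite{JMMO,Tin,FW}. Kanade and Russell \cite{KR} matched the two-rowed ones with the partitions of Theorem \ref{th:DHK}, and Hughes \cite{Hug} studied bounded ones with more rows. Han \cite{Han} obtained identities between sums over paths and products in all classical affine types.

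Much less is known about multisums. Kanade and Russell \cite{KR} found them for two rows, keeping track of the number of parts. For more rows, positive multisums are known for particular families of profiles, notably by Warnaar \cite{War} for three rows (see also \cite{CNTW}) and by Huang, Lau and Ono \cite{HLO} for the balanced profile in coprime rank and level. These sums do not record the colours.

Recording the colours amounts to asking for a \emph{fermionic formula} for the non-specialised character. Such formulas are due to Lepowsky and Primc \cite{LP} for $A_1^{(1)}$, and to Feigin and Stoyanovsky \cite{FS} and Georgiev \cite{Geo} for the rectangular weights $(n-k)\Lambda_0+k\Lambda_a$ in higher rank (see also \cite{HKKOTY}). There are formulas for related subspaces when $r=3$ and for certain weights supported on two nodes \cite{Cal,Jer,Sad}. For a general weight, Ardonne, Kedem and Stone \cite{AKS} wrote the character as a linear combination of fermionic sums, but their coefficients come from an inverse Kostka matrix and carry signs. The last section of \cite{DHK} asks for manifestly positive non-specialised formulas, with partition interpretations, in all ranks and at all levels. Our main theorem provides them.

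\medskip
Fix $r\ge2$ and $n\ge1$. The set of colours is
$$\U=\{u\in\Z^r: n\ge u_1\ge\dots\ge u_r=0\},$$
and the difference function is
$$\Delta(u,v)=\sum_{a=1}^r(u_a-v_a)-r\min_{1\le a\le r}(u_a-v_a).$$
It is non-negative and vanishes only for $u=v$. When $r=2$, it equals $|u_1-v_1|$.

For $\la\in\U$, let $\Pp_\la$ be the set of sequences $\pi=(\pi_0,\dots,\pi_s)$ of non-negative integers, with $\pi_k$ of colour $u^{(k)}\in\U$, such that the last part is $0_\la$, the penultimate part (if any) is not $0_\la$, and
$$\pi_k-\pi_{k+1}=\Delta(u^{(k)},u^{(k+1)})\qquad(0\le k<s).$$
Let $\Pp_\la^{\ge}$ be defined in the same way with $\ge$ in place of $=$. Take variables $t$ and $c_a$, $a\in\Z/r\Z$, with $c_0\cdots c_{r-1}=1$, and put
$$|\pi|=\sum_k\pi_k,\qquad C(\pi)=\prod_{k=0}^s\prod_{a=1}^r c_{a-k-1}^{\,u^{(k)}_a-\la_a},\qquad z_a=tc_a,\qquad q=t^r.$$

The sum side is indexed by a finite set of diagrams. Let
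$$\theta=\{(i,j):1\le i\le r,\ \la_i<j\le n\}$$
be the complement of $\la$ in the $r\times n$ rectangle. Let $T$ be a semistandard tableau of shape $\theta$ with entries in $\{1,\dots,r\}$. Every column of $\theta$ ends in row $r$, so $T(i,j)\le i$. Slide each cell along its diagonal to the row given by its entry:
\begin{equation}\label{eq:slide}
(i,j)\longmapsto\big(T(i,j),\,j-i+T(i,j)\big).
\end{equation}
Entries increase strictly along diagonals, so the images are distinct and determine $T$. When all the images lie in the rectangle, that is, when $j-i+T(i,j)\ge1$ throughout, let $D(T)$ be their complement in the rectangle. We denote the set of these $D(T)$ by $\D(\la)$.

Up to a rotation, the elements of $\D(\la)$ are the complements of the excited Young diagrams of Ikeda--Naruse \cite{IN} and Kreiman \cite{Kre}. They are obtained from the diagram of $\la$ by repeatedly replacing a cell $(a,j)$ by $(a+1,j+1)$, provided that $(a+1,j)$ and $(a,j+1)$ are present and $(a+1,j+1)$ is absent. The proofs use only the definition by tableaux.

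For $D\in\D(\la)$, let $e_a(D)$ be the number of cells of $D$ in rows $a+1,\dots,r$, minus $\la_{a+1}+\dots+\la_r$. Given integers $\nu_j^{(a)}$ for $1\le a<r$ and $1\le j\le n$, set $\nu_j^{(0)}=\nu_j^{(r)}=0$ and
$$E_D(\nu)=\sum_{a=1}^{r-1}\sum_{j=1}^n\nu_j^{(a)}\big(\nu_j^{(a)}-\nu_j^{(a+1)}\big)+\sum_{(a,j)\in D}\big(\nu_j^{(a-1)}-\nu_j^{(a)}\big).$$

\begin{theo}\label{th:main}
For all $r\ge2$, $n\ge1$ and $\la\in\U$, we have
\begin{equation}\label{eq:main}
\begin{split}
\sum_{\pi\in\Pp_\la}C(\pi)t^{|\pi|}&=(t;t)_\infty\sum_{\pi\in\Pp_\la^{\ge}}C(\pi)t^{|\pi|}\\
&=\frac1{(q;q)_\infty^{r-1}}\sum_{D\in\D(\la)}\sum_{\nu}\frac{q^{E_D(\nu)}\prod_{a=1}^{r-1}z_a^{e_a(D)+\nu_1^{(a)}+\dots+\nu_n^{(a)}}}{\prod_{a=1}^{r-1}\prod_{j=1}^{n-1}(q;q)_{\nu_j^{(a)}-\nu_{j+1}^{(a)}}},
\end{split}
\end{equation}
where the inner sum is over all integers, possibly negative, with $\nu_1^{(a)}\ge\dots\ge\nu_n^{(a)}$ for $1\le a<r$. With $z_a=e^{-\alpha_a}$, this series is $e^{-\Lambda}\ch L(\Lambda)$ for the standard $A_{r-1}^{(1)}$ module of highest weight
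$$\Lambda=(n-\la_1)\Lambda_0+\sum_{a=1}^{r-1}(\la_a-\la_{a+1})\Lambda_a.$$
When all the $c_a$ are $1$, it equals, with $m=n+r$,
\begin{equation}\label{eq:product}
\frac{(t^r;t^r)_\infty(t^m;t^m)_\infty^{r-1}}{(t;t)_\infty^r}\prod_{1\le a<b\le r}\big(t^{\la_a-\la_b+b-a},t^{m-\la_a+\la_b-b+a};t^m\big)_\infty.
\end{equation}
\end{theo}

Theorem \ref{th:DHK} is the case $r=2$, $c_0=c_1=1$. Every dominant weight of level $n$ arises from some $\la\in\U$. Extracting a coefficient in $z_1,\dots,z_{r-1}$ therefore gives a positive multisum for every string function of $A_{r-1}^{(1)}$. Dividing \eqref{eq:product} by $(t^r;t^r)_\infty$ gives the generating function for cylindric partitions \cite{FW}, so we also obtain a positive multisum for these, for every profile.

\begin{rem}\label{rem:new}
The interpretations of the partition side as a character and as a product are reformulations of the known results quoted above. What is new, to our knowledge, is the multisum in \eqref{eq:main} for general $\la$. When $\la$ is a rectangle, $\D(\la)$ has one element and we recover the formulas of Lepowsky--Primc and Georgiev.
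\end{rem}

In one case for each rank, the multisum is a product without any specialisation. For $r=2$, the product below is the one given for $L(\Lambda_0+\Lambda_1)$ in \cite{DHK}.

\begin{cor}\label{cor:rho}
If $n=r$ and $\la=(r-1,\dots,1,0)$, then all three members of \eqref{eq:main} are equal to
$$(-q;q)_\infty^{r-1}\prod_{1\le a\le b<r}\Big(-z_a\cdots z_b,\,-\frac{q}{z_a\cdots z_b};q\Big)_\infty.$$
\end{cor}

Section \ref{sec:back} recalls the crystal and Weyl--Kac character formulas and identifies the partition side. Section \ref{sec:inf} contains the key step, the evaluation of an infinite version of the multisum. In Section \ref{sec:level} we descend to level $n$ and prove Theorem \ref{th:main}. Section \ref{sec:ex} proves Corollary \ref{cor:rho} and writes out the case of $A_2^{(1)}$.

\section{Background on perfect crystals and grounded partitions}\label{sec:back}

We follow \cite{Kac}. Let $\ep_1,\dots,\ep_r$ be the weights of the vector representation of $\mathfrak{sl}_r$, so that $\alpha_a=\ep_a-\ep_{a+1}$ for $1\le a<r$ and $\alpha_0=\delta+\ep_r-\ep_1$. Put $\chi_\la=e^{-\Lambda}\ch L(\Lambda)$, with $e^{-\alpha_a}=z_a$ and hence $e^{-\delta}=q$. We extend each colour $u$ to a sequence indexed by $\Z$ through $u_{a+r}=u_a-n$.

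The level $n$ perfect crystal $\mathcal B$ consists of the $b\in\Z_{\ge0}^r$ with sum $n$. Its weight and energy functions are \cite{KKM,Han}
$$\wt b=\sum_{s=1}^r b_s\ep_s,\qquad H(b\ot b')=\max_{1\le s\le r}\big(b'_1+\dots+b'_s-b_1-\dots-b_{s-1}\big).$$
The ground state path $(g_k)_{k\ge0}$ of $\Lambda$ is given by $(g_k)_s=\la_{s+k}-\la_{s+k+1}$. A $\Lambda$-path is a sequence $(p_k)_{k\ge0}$ in $\mathcal B$ with $p_k=g_k$ for large $k$.

\begin{theo}[Kang--Kashiwara--Misra--Miwa--Nakashima--Nakayashiki \cite{KMN}]\label{th:KMN}
The series $\chi_\la$ is the sum over all $\Lambda$-paths of
$$\exp\Big(\sum_{k\ge0}(\wt p_k-\wt g_k)-\delta\sum_{k\ge0}(k+1)\big(H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k)\big)\Big).$$
\end{theo}

The next statement is proved in \cite{DHK} for $r=2$. In general it translates the correspondence of \cite{JMMO,Tin} into the language of grounded partitions.

\begin{prop}\label{prop:part}
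We have
$$\sum_{\pi\in\Pp_\la}C(\pi)t^{|\pi|}=(t;t)_\infty\sum_{\pi\in\Pp_\la^\ge}C(\pi)t^{|\pi|}=\chi_\la.$$
\end{prop}

\begin{proof}
Complete each partition with infinitely many parts $0_\la$. An element $\pi$ of $\Pp_\la$ is determined by its colours $(u^{(k)})_{k\ge0}$, which form an arbitrary sequence eventually equal to $\la$. Subtracting from an element of $\Pp_\la^\ge$ the element of $\Pp_\la$ with the same colours leaves an ordinary partition. This is a bijection, and it proves the first equality.

The rule $(p_k)_s=u^{(k)}_{s+k}-u^{(k)}_{s+k+1}$ is a bijection from $\Pp_\la$ to the set of $\Lambda$-paths. Let $d^{(k)}$ be the $r$-periodic sequence $u^{(k)}-\la$ shifted by a constant, the constants being fixed by
$$d^{(k)}=0\ \text{ for large }k,\qquad\min_a\big(d^{(k)}_a-d^{(k+1)}_a\big)=0\ \text{ for all }k.$$
Then $\sum_{a=1}^r(d^{(k)}_a-d^{(k+1)}_a)=\Delta(u^{(k)},u^{(k+1)})$, so $\pi_k=\sum_{a=1}^rd_a^{(k)}$. Since $c_0\cdots c_{r-1}=1$, we get
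\begin{equation}\label{eq:weight}
C(\pi)t^{|\pi|}=\prod_{k\ge0}\prod_{s=0}^{r-1}z_s^{\,d^{(k)}_{s+k+1}}.
\end{equation}
The path is unchanged if $u^{(k)}$ is replaced by $\la+d^{(k)}$. The sums defining $H$ telescope, and we find
$$H(p_{k+1}\ot p_k)=\la_{k+1}-\la_{k+2}+d^{(k)}_{k+1}-d^{(k+1)}_{k+2}+\max_a\big(d^{(k+1)}_a-d^{(k)}_a\big).$$
The maximum is $0$, and $H(g_{k+1}\ot g_k)=\la_{k+1}-\la_{k+2}$. The second sum in Theorem \ref{th:KMN} is thus $\sum_kd^{(k)}_{k+1}$. Moreover,
$$\wt p_k-\wt g_k=d^{(k)}_{k+1}(\ep_1-\ep_r)-\sum_{s=1}^{r-1}d^{(k)}_{s+k+1}\alpha_s.$$
Hence the path contributes exactly \eqref{eq:weight}.
\end{proof}

From now on, $q,x_1,\dots,x_r$ are independent variables, $z_a=x_{a+1}/x_a$ for $1\le a<r$, and the $\ep_a$ are the standard basis of $\Z^r$. For $\gamma\in\Z^r$, define
$$\langle\gamma\rangle=\sum_{a=1}^r\binom{\gamma_a}2,\qquad(\tau_\gamma f)(x)=x^{n\gamma}q^{n\langle\gamma\rangle}f(x_1q^{\gamma_1},\dots,x_rq^{\gamma_r}).$$
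Then $\tau_\gamma\tau_{\gamma'}=\tau_{\gamma+\gamma'}$. On the root lattice $Q=\{\gamma\in\Z^r:\sum\gamma_a=0\}$, we have $\langle\gamma\rangle=\frac12\sum\gamma_a^2$, and $\tau_\gamma$ is the level $n$ action of a translation of the affine Weyl group \cite[\S6.5]{Kac}.

The Weyl--Kac formula \cite[Theorem 10.4]{Kac} says that $\ch L(\Lambda)$ is the sum of the images of $e^\Lambda\prod_{\alpha>0}(1-e^{-\alpha})^{-\mult\alpha}$ under the affine Weyl group. Summing first over the symmetric group produces the Schur polynomial $s_\la$, so that in $\Q(x)((q))$,
\begin{equation}\label{eq:WK}
x^\la\chi_\la=\frac1{(q;q)_\infty^{r-1}}\sum_{\gamma\in Q}\frac{\tau_\gamma s_\la}{\prod_{a\ne b}(q^{1+\gamma_b-\gamma_a}x_b/x_a;q)_\infty}.
\end{equation}

\section{Excited diagrams and an infinite multisum}\label{sec:inf}

For $\eta\in\Z^{r-1}$, put $\eta^{(0)}=\eta^{(r)}=0$ and define $\bar\eta\in Q$ by $\bar\eta_a=\eta^{(a-1)}-\eta^{(a)}$. Then
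$$x^{\bar\eta}=z^\eta,\qquad\langle\bar\eta\rangle=\sum_{a=1}^{r-1}\eta^{(a)}\big(\eta^{(a)}-\eta^{(a+1)}\big).$$
Inequalities between vectors are coordinatewise. We write $1/(q)_\eta=\prod_a1/(q;q)_{\eta^{(a)}}$ if $\eta\ge0$, and $1/(q)_\eta=0$ otherwise. Let $\V$ be the space spanned by the series $x^\mu f$ with $\mu\in\Z^r$ and $f\in\Q(q)[[z_1,\dots,z_{r-1}]]$.

A \emph{configuration} is a sequence $\nu=(\nu_1\ge\nu_2\ge\cdots)$ in $\Z^{r-1}$ which is eventually zero. Set
$$w(\nu)=\prod_{j\ge1}\frac{z^{\nu_j}q^{\langle\bar\nu_j\rangle}}{(q)_{\nu_j-\nu_{j+1}}},\qquad y_{a,j}=x_aq^{\nu_j^{(a-1)}-\nu_j^{(a)}}\quad(1\le a\le r,\ j\ge1).$$
If $g$ is a Laurent polynomial in $x$ and finitely many of the $q^{\nu_j^{(a)}}$, let
$$\E[g]=\sum_\nu w(\nu)g\ \in\V,\qquad J=\E[1].$$
Finally, let
$$S_\la=\sum_{D\in\D(\la)}\prod_{(a,j)\in D}y_{a,j}.$$
As a polynomial in the $y_{a,j}$, this is essentially an instance of Macdonald's ninth variation of Schur functions \cite{Mac}.

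\begin{prop}\label{prop:key}
For all $n\ge1$ and $\la\in\U$, we have $\E[S_\la]=s_\la(x)\,J$.
\end{prop}

We shall show that the cells \eqref{eq:slide} can be moved one column to the right without changing $\E$. Far enough to the right, $y_{a,j}$ is simply $x_a$. Two lemmas are needed.

\begin{lem}\label{lem:parts}
Fix $1\le a<r$. Write $m_j=\nu_j^{(a)}-\nu_{j+1}^{(a)}$ for $j\ge1$, and let $q^{m_0}$ stand for $0$. If $j\ge1$ and $g$ does not involve $\nu_j^{(a)}$, then
$$\E\Big[g\,\frac{1-q^{m_j}}{y_{a+1,j}}\Big]=\E\Big[g\,\frac{1-q^{m_{j-1}}}{y_{a,j}}\Big].$$
\end{lem}

\begin{proof}
Increasing $\nu_j^{(a)}$ by $1$ is a bijection from the configurations with $m_{j-1}>0$ (all configurations if $j=1$) to those with $m_j>0$. The remaining configurations contribute $0$ to the right-hand and left-hand side respectively. This bijection fixes $g$, multiplies $y_{a+1,j}$ by $q$, and multiplies $w(\nu)$ by
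$$q\,\frac{y_{a+1,j}}{y_{a,j}}\cdot\frac{1-q^{m_{j-1}}}{1-q^{m_j+1}}.$$
The two sums therefore agree term by term.
\end{proof}

The \emph{content} of a cell $(i,j)$ is $j-i$. The second lemma uses the decomposition behind the Bender--Knuth involution \cite{BK}.

\begin{lem}\label{lem:two}
Let $\vartheta$ be a skew shape with at most two cells in each column. Sum over its semistandard fillings with two letters, giving a cell of content $c$ the weight $U(c)$ if it holds the smaller letter and $V(c)$ otherwise. The result is a polynomial, depending only on $\vartheta$, in the quantities
$$\sigma(c)=U(c)+V(c)\qquad\text{and}\qquad\kappa(c)=U(c+1)V(c),$$
and it has degree at most $1$ in each $\sigma(c)$.
\end{lem}

\begin{proof}
A column with two cells has only one filling, of weight $\kappa(c)$, where $c$ is the content of its lower cell. The other cells lie in distinct columns, and their contents increase strictly from left to right. In each row they form an interval, which can be filled with any weakly increasing word, independently of the other rows. Let $h(c,c')$ be the sum for an interval with contents $c,\dots,c'$. Then $h(c,c-1)=1$, $h(c,c)=\sigma(c)$, and for $c'>c$,
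$$h(c,c')=\sigma(c')h(c,c'-1)-\kappa(c'-1)h(c,c'-2).$$
So $h(c,c')$ has degree at most $1$ in each of $\sigma(c),\dots,\sigma(c')$ and involves no other $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $1\le a\le r$ and $j\ge1$, define
$$X_{a,j}=x_a^{-1}q^{\nu_j^{(a)}-\nu_j^{(a-1)}}=y_{a,j}^{-1},\qquad Y_{a,j}=x_a^{-1}q^{\nu_j^{(a)}-\nu_{j+1}^{(a-1)}},$$
and let $X_{a,j}=Y_{a,j}=0$ for $j\le0$. For $K\ge0$, let $Z_K$ be the sum over all semistandard tableaux of shape $\theta$ with entries at most $r$, where a cell of content $c$ and entry $b$ has weight $X_{b,c+b+K}$. Since $y_{1,j}\cdots y_{r,j}=x_1\cdots x_r$, the definition of $\D(\la)$ gives
\begin{equation}\label{eq:SZ}
S_\la=(x_1\cdots x_r)^nZ_0.
\end{equation}

We claim that $\E[Z_K]=\E[Z_{K+1}]$. For $1\le a\le r$, define $Z_{K,a}$ like $Z_K$, but give a cell of content $c$ and entry $b$ the weight
$$X_{b,c+b+K+1}\ \text{ if }b<a,\qquad Y_{b,c+b+K}\ \text{ if }b=a,\qquad X_{b,c+b+K}\ \text{ if }b>a.$$
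As $Y_{1,j}=X_{1,j}$ for all $j$, we have $Z_{K,1}=Z_K$. As $Y_{r,j}=X_{r,j+1}$ for $j\ge1$, and $c+r+K\ge1$ for every cell of $\theta$, we have $Z_{K,r}=Z_{K+1}$. It is thus enough to prove that
\begin{equation}\label{eq:step}
\E[Z_{K,a}]=\E[Z_{K,a+1}]\qquad(1\le a<r).
\end{equation}

Fix the entries other than $a$ and $a+1$, together with their positions. Their total weight is the same on both sides and involves none of $\nu_1^{(a)},\nu_2^{(a)},\dots$. The remaining cells form a shape $\vartheta$ as in Lemma \ref{lem:two}. Index contents by $j=c+a+1+K$. The two letters have weights
$$(U,V)=(Y_{a,j-1},X_{a+1,j})\ \text{ in }Z_{K,a},\qquad(U,V)=(X_{a,j},Y_{a+1,j})\ \text{ in }Z_{K,a+1}.$$
The quantities $\kappa$ are the same on both sides. Indeed, both vanish for $j\le0$, and for $j\ge1$,
$$Y_{a,j}X_{a+1,j}=X_{a,j+1}Y_{a+1,j}=(x_ax_{a+1})^{-1}q^{\nu_j^{(a+1)}-\nu_{j+1}^{(a-1)}}.$$
They too involve no $\nu_i^{(a)}$. The quantities $\sigma$ on the two sides are
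$$\sigma_j=Y_{a,j-1}+X_{a+1,j}\qquad\text{and}\qquad\sigma'_j=X_{a,j}+Y_{a+1,j},$$
and both vanish for $j\le0$. By Lemma \ref{lem:two}, equation \eqref{eq:step} reduces to
\begin{equation}\label{eq:sigma}
\E\Big[g\prod_{j\in I}\sigma_j\Big]=\E\Big[g\prod_{j\in I}\sigma'_j\Big],
\end{equation}
where $I$ is a finite set of positive integers and $g$ involves no $\nu_i^{(a)}$.

In the notation of Lemma \ref{lem:parts}, we have $Y_{a,j-1}=q^{m_{j-1}}X_{a,j}$ and $Y_{a+1,j}=q^{m_j}X_{a+1,j}$ for $j\ge1$. Hence
$$\sigma_j-\sigma'_j=\frac{1-q^{m_j}}{y_{a+1,j}}-\frac{1-q^{m_{j-1}}}{y_{a,j}}.$$
So $\sigma_j$ may be replaced by $\sigma'_j$ under $\E$ whenever the other factors do not involve $\nu_j^{(a)}$. Among the variables $\nu^{(a)}_1,\nu^{(a)}_2,\dots$, the factor $\sigma_i$ involves only those of index $i-1$ and $i$, and $\sigma'_i$ only those of index $i$ and $i+1$. We make the replacements in decreasing order of $j\in I$. When $j$ is treated, the other factors are $g$, some $\sigma_i$ with $i<j$, and some $\sigma'_i$ with $i>j$, and none of these involves $\nu_j^{(a)}$. This proves \eqref{eq:sigma}, and the claim follows.

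The coefficient of a given monomial in $\E[Z_K]$ comes from a finite set of configurations which does not depend on $K$. For $K$ large, these configurations vanish in all the columns which $Z_K$ involves, and $Z_K$ takes the value $s_\theta(x_1^{-1},\dots,x_r^{-1})$ on them. Therefore $\E[Z_0]=s_\theta(x_1^{-1},\dots,x_r^{-1})J$. We conclude by \eqref{eq:SZ} and the classical identity $(x_1\cdots x_r)^ns_\theta(x_1^{-1},\dots,x_r^{-1})=s_\la(x)$.
\end{proof}

\section{Multisums for standard $A_{r-1}^{(1)}$ modules of level $n$}\label{sec:level}

We now cut a configuration after its $n$th column, as Feigin, Feigin, Jimbo, Miwa and Mukhin do in \cite{FFJMM}. Let $g$ be a polynomial in the $y_{a,j}$ with $j\le n$. For $\eta\in\Z^{r-1}$, put
$$F_\eta[g]=\sum_{\nu_1\ge\dots\ge\nu_n\ge\nu_{n+1}=\eta}g\prod_{j=1}^n\frac{z^{\nu_j}q^{\langle\bar\nu_j\rangle}}{(q)_{\nu_j-\nu_{j+1}}}\ \in\V.$$
Translating every $\nu_j$ by $\eta$ shows that
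\begin{equation}\label{eq:transl}
F_\eta[g]=\tau_{\bar\eta}F_0[g].
\end{equation}
For $\eta\ge0$, let $I_\eta$ be the sum of $w(\nu)$ over the configurations with $\nu_1=\eta$. It does not depend on $n$, and we have $I_0=1$ and $\sum_\eta I_\eta=J$. Sorting configurations by $\nu_{n+1}$ gives $\E[g]=\sum_\eta I_\eta F_\eta[g]$, that is,
\begin{equation}\label{eq:cut}
\frac{\E[g]}J=\A F_0[g],\qquad\text{where}\quad\A=\sum_{\eta\ge0}\frac{I_\eta}J\,\tau_{\bar\eta}.
\end{equation}

We compare $\A$ with the operator
$$\Hh=\sum_{a=1}^r\Big(\prod_{b\ne a}\frac{x_a}{x_a-x_b}\Big)\tau_{\ep_a}.$$
This is Jing's Hall--Littlewood vertex operator \cite{Jin} in $r$ variables, also used by Di Francesco and Kedem \cite{DFK}. Its coefficients expand in $\Q[[z_1,\dots,z_{r-1}]]$, so it acts on $\V$. It preserves symmetric polynomials, because multiplying the image by the Vandermonde determinant gives an antisymmetric polynomial. By Lagrange interpolation, $\Hh1=s_{(n)}$.

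\begin{prop}\label{prop:inter}
On $\V$, we have $\Hh\A=\A\,\tau_{\ep_1}$.
\end{prop}

\begin{proof}
Consider the ring of formal sums $\sum_{\eta\ge0}B_\eta[\eta]$ with $B_\eta\in\Q(q)[[z_1,\dots,z_{r-1}]]$, where
$$[\eta][\eta']=[\eta+\eta'],\qquad[\eta]B(x)=B(xq^{\bar\eta})[\eta].$$
For every $n\ge1$, it acts on $\V$ through $[\eta]\mapsto\tau_{\bar\eta}$; the sums converge because $\tau_{\bar\eta}$ contains the factor $z^{n\eta}$. The operator $\A$ comes from an element of this ring which does not depend on $n$. That element is invertible, since its coefficient $1/J$ of $[0]$ is a unit. Conjugation by $\tau_{\ep_1}$ replaces $x_1$ by $qx_1$ in the coefficients, whatever the value of $n$. Finally, $\ep_a-\ep_1=\bar\eta$ for $\eta=(1^{a-1},0^{r-a})$. It follows that
$$\A\,\tau_{\ep_1}\A^{-1}-\Hh=\sum_{\eta\ge0}B_\eta\,\tau_{\bar\eta+\ep_1},$$
with series $B_\eta$ which are \emph{independent of $n$}.

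We apply this operator to $1$. For $\la=(n,0,\dots,0)$, the shape $\theta$ consists of the full rows $2,\dots,r$. A tableau contributing to $\D(\la)$ has $T(i,1)\ge i$, hence $T(i,j)=i$ for all cells. So $S_{(n)}=y_{1,1}\cdots y_{1,n}$, and $\tau_{\ep_1}F_0[1]=F_0[S_{(n)}]$. By \eqref{eq:cut} we have $\A^{-1}1=F_0[1]$, and Proposition \ref{prop:key} gives
$$\A\,\tau_{\ep_1}\A^{-1}1=\A F_0[S_{(n)}]=s_{(n)}=\Hh1.$$
Dividing by $x_1^n$, we obtain
\begin{equation}\label{eq:indep}
\sum_{\eta\ge0}B_\eta\,q^{n\langle\bar\eta+\ep_1\rangle}z^{n\eta}=0\qquad\text{for all }n\ge1.
\end{equation}
Suppose that some $B_\eta$ is non-zero. Choose such an $\eta$ with minimal coordinate sum, and a monomial $z^\mu$ occurring in $B_\eta$. Any other $\eta'$ with $B_{\eta'}\ne0$ exceeds $\eta$ in some coordinate. If $n$ is larger than all coordinates of $\mu$, then $z^{\mu+n\eta}$ is not divisible by $z^{n\eta'}$. This monomial therefore cannot cancel in \eqref{eq:indep}, a contradiction.
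\end{proof}

The powers of $\Hh$ are hypergeometric sums of the kind studied by Milne. Limits of such sums were used to reach affine characters by Bartlett and Warnaar \cite{BW}. We include the short proof of the formula we need.

\begin{lem}\label{lem:power}
For $N\ge0$, we have $\Hh^N=\sum_\gamma A_\gamma\tau_\gamma$, where $\gamma$ ranges over the elements of $\Z_{\ge0}^r$ with sum $N$, and
$$A_\gamma=\frac{(q;q)_N}{\prod_{a,b=1}^r(q^{1+\gamma_b-\gamma_a}x_b/x_a;q)_{\gamma_a}}.$$
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Put $v_a=x_aq^{\gamma_a}$. The coefficient of $\tau_\gamma$ in $\Hh^{N-1}\Hh$ is
$$\sum_{a:\,\gamma_a>0}\frac{A_{\gamma-\ep_a}}{\prod_{b\ne a}(1-qv_b/v_a)}=\frac{A_\gamma}{1-q^N}\sum_{a=1}^rR_a,\qquad R_a=\frac{\prod_b(1-v_a/x_b)}{\prod_{b\ne a}(1-v_a/v_b)},$$
where we used that $R_a=0$ when $\gamma_a=0$. Setting $v=0$ in the partial fraction expansion
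$$\prod_{b=1}^r\frac{1-v/x_b}{1-v/v_b}=q^N+\sum_{a=1}^r\frac{R_a}{1-v/v_a}$$
gives $\sum_aR_a=1-q^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $F$ be $x^\la$ times the last member of \eqref{eq:main}. In view of Proposition \ref{prop:part}, we have to show that $F=x^\la\chi_\la$.

By Proposition \ref{prop:key} and \eqref{eq:cut}, we have $s_\la=\A F_0[S_\la]$. Proposition \ref{prop:inter} then gives, for $M\ge0$,
$$\Hh^{rM}s_\la=\A\,\tau_{rM\ep_1}F_0[S_\la].$$
Let $\one=(1,\dots,1)\in\Z^r$ and $\xi=(r-1,\dots,1)\in\Z^{r-1}$, so that $r\ep_1-\one=-\bar\xi$. The operator $\tau_{-M\one}$ commutes with multiplication by series in $z_1,\dots,z_{r-1}$. Applying it and using \eqref{eq:transl}, we get
\begin{equation}\label{eq:finite}
J\cdot\tau_{-M\one}\Hh^{rM}s_\la=\sum_{\eta\ge0}I_\eta\,F_{\eta-M\xi}[S_\la].
\end{equation}
We shall let $M\to\infty$ in the $q$-adic topology.

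Consider first the right-hand side. For $D\in\D(\la)$, we have
$$\prod_{j=1}^nq^{\langle\bar\nu_j\rangle}\prod_{(a,j)\in D}y_{a,j}=x^\la q^{E_D(\nu)}\prod_{a=1}^{r-1}z_a^{e_a(D)}.$$
So $F_\eta[S_\la]$ is obtained from $F$ by replacing the factor $1/(q;q)_\infty^{r-1}$ with $1/(q)_{\nu_n-\eta}$ inside the sum. Writing $\one_D$ for the indicator function of $D$, we also have
$$E_D(\nu)=\sum_{a=1}^r\sum_{j=1}^n\binom{(\bar\nu_j)_a+\one_D(a,j)}2.$$
Thus $E_D$ is non-negative and takes each value finitely many times. Consequently $F$ and all the $F_\eta[S_\la]$ lie in $\Z[x^{\pm1}][[q]]$, and $F_{\eta-M\xi}[S_\la]\to F$ for each fixed $\eta$. The form $\langle\bar\eta\rangle$ is positive definite, so $I_\eta\in q^{\langle\bar\eta\rangle}\Z[z][[q]]$, and $J=\sum_\eta I_\eta$ is a unit of $\Z[z][[q]]$. Hence the right-hand side of \eqref{eq:finite} tends to $JF$.

On the left-hand side, $\tau_{-M\one}\Hh^{rM}s_\la$ is a Laurent polynomial in $x$ and $q$. Expanding the coefficient of each monomial $x^\mu$ in powers of $q$ therefore turns \eqref{eq:finite} into an identity in $\Q[x^{\pm1}]((q))\subset\Q(x)((q))$. By Lemma \ref{lem:power},
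$$\tau_{-M\one}\Hh^{rM}s_\la=\sum_{\gamma\in Q,\ \gamma+M\one\ge0}A_{\gamma+M\one}\,\tau_\gamma s_\la.$$
Each $A_{\gamma+M\one}$ lies in $\Q(x)[[q]]$, because $1/(1-q^kx_b/x_a)$ does for all $k\in\Z$ and $a\ne b$. For fixed $\gamma$, it tends to
$$(q;q)_\infty^{1-r}\prod_{a\ne b}(q^{1+\gamma_b-\gamma_a}x_b/x_a;q)_\infty^{-1}.$$
The order in $q$ of $\tau_\gamma s_\la$ is at least $n\langle\gamma\rangle-|\la|\max_a|\gamma_a|$, which tends to infinity with $\gamma$. We may thus take the limit term by term. By \eqref{eq:WK}, the left-hand side of \eqref{eq:finite} tends to $Jx^\la\chi_\la$. Cancelling $J$ proves \eqref{eq:main}.

Setting every $c_a$ equal to $1$ is the principal specialisation $e^{-\alpha_a}\mapsto t$. By Lepowsky's numerator formula \cite{Lep}, it sends $\chi_\la$ to
$$\prod_{\alpha>0}\bigg(\frac{1-t^{(\Lambda+\rho|\alpha)}}{1-t^{(\rho|\alpha)}}\bigg)^{\mult\alpha},\qquad\rho=\Lambda_0+\dots+\Lambda_{r-1}.$$
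The positive roots are $\ep_a-\ep_b+k\delta$ and $\ep_b-\ep_a+(k+1)\delta$, of multiplicity $1$, and $(k+1)\delta$, of multiplicity $r-1$, where $a<b$ and $k\ge0$. The denominator is therefore $(t;t)_\infty^r/(t^r;t^r)_\infty$, and the numerator gives the other factors of \eqref{eq:product}.
\end{proof}

\section{Explicit formulas for $L(\rho)$ and for $A_2^{(1)}$}\label{sec:ex}

\subsection{The module $L(\rho)$}

\begin{proof}[Proof of Corollary \ref{cor:rho}]
Here $\Lambda=\rho$. The numerator of the Weyl--Kac formula is the Weyl--Kac denominator with each $e^{-\alpha}$ replaced by $e^{-2\alpha}$. This gives the classical formula $\chi_\la=\prod_{\alpha>0}(1+e^{-\alpha})^{\mult\alpha}$, which is the stated product. Now apply Theorem \ref{th:main}.
\end{proof}

\subsection{The standard modules of $A_2^{(1)}$}

Let $r=3$ and $\la=(\la_1,\la_2,0)$ with $\la_2\ge1$; the weights with $\la_2=0$ are rectangular. In a tableau contributing to $\D(\la)$, the first row is filled with $1$ and the third with $3$. The second row has entries $1$ in the columns $\la_2+1,\dots,l$ and entries $2$ afterwards, for some $\la_2\le l\le\la_1$. Writing $i_j=\nu_j^{(1)}$ and $k_j=\nu_j^{(2)}$, Theorem \ref{th:main} becomes
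$$\sum_{\pi\in\Pp_\la}C(\pi)t^{|\pi|}=\frac1{(q;q)_\infty^2}\sum_{l=\la_2}^{\la_1}\ \sum_{\substack{i_1\ge\dots\ge i_n\\k_1\ge\dots\ge k_n}}\frac{z_1^{l-\la_2+\sum_ji_j}\,z_2^{\sum_jk_j}\,q^{\sum_j(i_j^2-i_jk_j+k_j^2)+L_l}}{\prod_{j=1}^{n-1}(q;q)_{i_j-i_{j+1}}(q;q)_{k_j-k_{j+1}}},$$
where
$$L_l=\sum_{\la_2\le j<l}i_j-\sum_{l<j\le\la_1}i_j-\sum_{j\le l}k_j.$$

The first weight which no diagram automorphism makes rectangular is $\Lambda_0+\Lambda_1+\Lambda_2$, for which $n=3$ and $\la=(2,1,0)$. There are then two inner sums, with $L_1=-i_2-k_1$ and $L_2=i_1-k_1-k_2$. At $z_1=z_2=1$, they begin with $5+33q$ and $3+15q$. After division by $(q;q)_\infty^2$ their total begins with $8+64q$, in agreement with the product $8(-q;q)_\infty^8$ of Corollary \ref{cor:rho}.

\section{Conclusion}

Theorem \ref{th:main} gives a partition side, a positive multisum and a principally specialised product for every standard module of $A_{r-1}^{(1)}$. It records the colours but not the number of parts, so it does not contain the bivariate results of \cite{KR,HLO}. A version with a bounded number of parts, presumably involving $q$-binomial coefficients, remains to be found for general $\la$.

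The multisum in \eqref{eq:main} also suggests that $L(\Lambda)$ has a filtration indexed by $\D(\la)$, with a quasi-particle basis in each graded piece. Our proof does not construct such a filtration, nor a bijection between $\Pp_\la$ and the objects counted by the multisum. Finally, one may ask what replaces the excited diagrams for the path sums of \cite{Han} in the other classical affine types.

\begin{thebibliography}{99}

\bibitem{AKS} E. Ardonne, R. Kedem and M. Stone, \emph{Fermionic characters and arbitrary highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules}, Comm. Math. Phys. 264 (2006); arXiv:math/0504364.

\bibitem{BW} N. Bartlett and S. O. Warnaar, \emph{Hall--Littlewood polynomials and characters of affine Lie algebras}, Adv. Math. 285 (2015).

\bibitem{BK} E. A. Bender and D. E. Knuth, \emph{Enumeration of plane partitions}, J. Combin. Theory Ser. A 13 (1972).

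\bibitem{Cal} C. Calinescu, \emph{Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules}, arXiv:math/0611540.

\bibitem{CNTW} S. Chern, T. Nguyen, C. Tran and T. Wakhare, \emph{The bivariate generating function for cylindric partitions of rank three}, arXiv:2610.40079.

\bibitem{DFK} P. Di Francesco and R. Kedem, \emph{Difference equations for graded characters from quantum cluster algebra}, Transform. Groups 23 (2018).

\bibitem{DHK} J. Dousse, L. Hardiman and I. Konan, \emph{Partition identities from higher level crystals of $A_1^{(1)}$}, arXiv:2111.10279.

\bibitem{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian}, Lett. Math. Phys. 88 (2009).

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

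\bibitem{FW} O. Foda and T. A. Welsh, \emph{Cylindric partitions, $W_r$ characters and the Andrews--Gordon--Bressoud identities}, J. Phys. A 49 (2016); arXiv:1510.02213.

\bibitem{Geo} G. Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional Lie algebras, II. Parafermionic space}, arXiv:q-alg/9504024.

\bibitem{Han} S. Han, \emph{Closed formulas for energy functions on tensor squares of higher-level perfect crystals in classical affine types}, arXiv:2607.20934.

\bibitem{HKKOTY} G. Hatayama, A. N. Kirillov, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, \emph{Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths}, arXiv:math/9802085.

\bibitem{HLO} Y. Huang, K. Lau and K. Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{Hug} S. D. Hughes, \emph{A sharp bounded bijection for tight cylindric partitions}, arXiv:2611.25684.

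\bibitem{IN} T. Ikeda and H. Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Jer} M. Jerkovi\'c, \emph{Character formulas for Feigin--Stoyanovsky's type subspaces of standard $\widetilde{\mathfrak{sl}}(3,\mathbb C)$-modules}, arXiv:1105.2927.

\bibitem{JMMO} M. Jimbo, K. C. Misra, T. Miwa and M. Okado, \emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}, Comm. Math. Phys. 136 (1991).

\bibitem{Jin} N. Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. 87 (1991).

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KR} S. Kanade and M. C. Russell, \emph{Tight cylindric partitions}, arXiv:2508.15113.

\bibitem{KKM} S.-J. Kang, M. Kashiwara and K. C. Misra, \emph{Crystal bases of Verma modules for quantum affine Lie algebras}, Compositio Math. 92 (1994).

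\bibitem{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, \emph{Affine crystals and vertex models}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).

\bibitem{Kre} V. Kreiman, \emph{Schubert classes in the equivariant $K$-theory and equivariant cohomology of the Grassmannian}, arXiv:math/0512204.

\bibitem{Lep} J. Lepowsky, \emph{Application of the numerator formula to $k$-rowed plane partitions}, Adv. Math. 35 (1980).

\bibitem{LP} J. Lepowsky and M. Primc, \emph{Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$}, Contemp. Math. 46, Amer. Math. Soc., 1985.

\bibitem{LW} J. Lepowsky and R. L. Wilson, \emph{The structure of standard modules, I}, Invent. Math. 77 (1984).

\bibitem{Mac} I. G. Macdonald, \emph{Schur functions: theme and variations}, S\'em. Lothar. Combin. 28 (1992).

\bibitem{Pri} M. Primc, \emph{Some crystal Rogers--Ramanujan type identities}, Glas. Mat. Ser. III 34 (1999).

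\bibitem{Sad} C. Sadowski, \emph{Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(n)}$-modules}, arXiv:1406.0095.

\bibitem{Tin} P. Tingley, \emph{Three combinatorial models for $\widehat{\mathfrak{sl}}_n$ crystals, with applications to cylindric plane partitions}, Int. Math. Res. Not. IMRN (2008).

\bibitem{War} S. O. Warnaar, \emph{The $A_2$ Andrews--Gordon identities and cylindric partitions}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\end{thebibliography}

\end{document}
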